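\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\widetilde}

\title{Half-open chambers and the Aomoto complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

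\begin{abstract}
We give a short proof of Yoshinaga's theorem that the Aomoto complex
of a real arrangement, written in the chamber basis, determines the
minimal complex of every rank one local system. The proof uses neither
Morse theory nor the linearization theorem. It also identifies the
integers in the theorem as Euler characteristics of half-open polyhedra.

\noindent
{\bf MSC-class}: 32S22 (Primary) 52C35, 55N25 (Secondary)
\end{abstract}

\section{Introduction}

Consider a finite set $\scA$ of affine hyperplanes
$H=\{\alpha_H=0\}$ in $\bR^\ell$, and let $\sfM\subset\bC^\ell$ be the
complement of their complexifications. Weights $\lambda_H\in\bC$ define
a rank one local system $\scL_\lambda$ with monodromies
$e^{2\pi\ii\lambda_H}$, and a cohomology class
$$
\omega_\lambda=\sum_{H\in\scA}\lambda_H\omega_H,\qquad
\omega_H=\frac{1}{2\pi\ii}\frac{d\alpha_H}{\alpha_H}.
$$
Multiplication by $\omega_\lambda$ turns $H^\bullet(\sfM,\bC)$ into the
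Aomoto complex. This complex computes $H^\bullet(\sfM,\scL_\lambda)$ for
small weights \cite{esv}, though not for all weights. Cohen \cite{coh}
found a complex of the same size which works for all weights, and
Cohen and Orlik \cite{co} showed that its derivative at $\lambda=0$ is the
Aomoto complex.

Yoshinaga \cite[Theorem 4.1]{y2} discovered that for real arrangements this
differentiation can be reversed. In a basis indexed by chambers, each
matrix entry of $\omega_\lambda\wedge$ is an integer $N_{C,C'}$ times
the total weight of the hyperplanes separating two chambers $C$ and $C'$.
Applying a hyperbolic sine to these total weights gives a complex which
computes $H^\bullet(\sfM,\scL_\lambda)$.

His proof rests on \cite{y1}. There, Morse theory is used to
characterize the cells in the Lefschetz theorem up to homotopy, attaching
maps are constructed, and their twisted boundaries are expressed by degrees
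of vector fields. The linearization theorem of \cite{co} then connects the
result with the cup product. Later accounts \cite{by,y3,xie} describe the
complex by the same degrees. Discrete Morse theory also yields minimal
complexes \cite{ss,del,lp}, with boundary maps given by sums over paths.

We prove the theorem, for any real arrangement and any generic flag
$\scF$, from the textbook facts listed in \S\ref{sec:classic}. The starting
point is a formula for the integers:
$$
N_{C,C'}=\pm\chi(P(C,C')).
$$
Here $C$ first meets the flag in $\scF^q$, and $P(C,C')$ is the polyhedron
$C\cap\scF^q$, closed along those walls which separate it from $C'$ and open
along the others. These Euler characteristics satisfy a mean value property
(Lemma \ref{lem:mean}), essentially because a closed half-line has Euler
characteristic zero. Both parts of the theorem come from this property.
Applied to products of Heaviside functions, it gives the cup product.
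Applied to twisted cellular chains, it gives the two exponentials in the
hyperbolic sine.

Several ingredients have earlier sources. Heaviside functions come from
Varchenko and Gel'fand \cite{vg}. Alternating sums over faces, like the one
in Lemma \ref{lem:mean}, are familiar in the theory of the Tits algebra
\cite{abm}. Our cells are a variant of the Bj\"orner--Ziegler strata
\cite{bz}, and we read them in the charts of Proudfoot's model \cite{pro};
related twisted complexes appear in \cite{fs}. The closest work is that of
Ito and Yoshinaga \cite{iy}. Lemma \ref{lem:first} is essentially their
partition of $\sfM$, which they combine with the cells of \cite{y1} to
obtain a basis of untwisted Borel--Moore homology. Similar orderings of
chambers are used in \cite{ss,del,lp}. What we add is the formula for
$N_{C,C'}$ and the two computations based on it, Lemmas \ref{lem:prod}
and \ref{lem:transport}.

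In \S\ref{sec:pre} we fix notation and recall the chamber basis.
The mean value property and the cup product are treated in
\S\ref{sec:euler}. In \S\ref{sec:cell} we write down a cellular complex for
$\scL_\lambda$ and reduce it to one generator per chamber. The theorem is
stated and proved in \S\ref{sec:main}.

\section{Preliminary}
\label{sec:pre}

\subsection{Basic constructions}

Put $V=\bR^\ell$. The arrangement $\scA$ need not be essential.
A {\it flat} is a nonempty intersection $X$ of members of $\scA$, including
$V$, and $\vec X$ is the linear subspace parallel to $X$. Let $a_H$ be the
linear part of $\alpha_H$. Rank and independence of hyperplanes refer to
the forms $a_H$.

Write $\ch$ for the set of chambers, $C_H\in\{\pm1\}$ for the sign of
$\alpha_H$ on $C\in\ch$, and $S(C,C')=\{H\mid C_H\neq C'_H\}$.
For $\scB\subset\scA$, the {\it $\scB$-chamber of $C$} is the chamber of
$\scB$ containing $C$. A function on $\ch$ {\it depends only on $\scB$} if
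its value at $C$ is determined by the $\scB$-chamber of $C$.

Fix a generic flag
$\emptyset=\scF^{-1}\subset\scF^0\subset\dots\subset\scF^\ell=V$.
Thus $\scF^q$ is an affine subspace with
$\dim (X\cap\scF^q)=q-\codim X$ for every flat $X$, where a negative dimension
means the empty set. The flag is then generic for every subarrangement.
Take $\scF^0$ as the origin and fix a basis $v_1,\dots,v_\ell$ such that
$v_1,\dots,v_q$ span $\scF^q$. They also orient $\scF^q$. Let
$t_1,\dots,t_\ell$ be the coordinates, and put $v_{\ell+1}=0$. Define
$$
\ch^q=\{C\in\ch\mid C\cap\scF^q\neq\emptyset,\
C\cap\scF^{q-1}=\emptyset\}.
$$
For $C\in\ch^q$ with $q\geq1$, let $\sign(C)$ be the sign of $t_q$ on
$C\cap\scF^q$.

\begin{lemma}
\label{lem:gen}
If $\scB\subset\scA$ has rank $r$, the forms $a_H|_{\scF^q}$, $H\in\scB$,
have rank $\min(q,r)$. If $r\leq q$, every chamber of $\scB$ meets
$\scF^q$.
\end{lemma}

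\begin{proof}
Apply genericity to the intersection of $\min(q,r)$ independent members of
$\scB$. If $r\leq q$, it follows that the affine map $(\alpha_H)_{H\in\scB}$
has the same image on $\scF^q$ as on $V$.
\end{proof}

\subsection{Classical results}
\label{sec:classic}

Let $\sfM^q=\sfM\cap\scF^q_\bC$. We use the following four facts.

\begin{itemize}
\item[(i)] The classes $\omega_H$ generate the ring $H^\bullet(\sfM,\bZ)$,
and restriction $H^q(\sfM,\bZ)\to H^q(\sfM^q,\bZ)$ is an isomorphism.
Both follow from the theorem of Brieskorn and Orlik--Solomon
\cite[Ch.~5]{ot}.

\item[(ii)] Semialgebraic sets have an additive Euler characteristic $\chi$,
equal to $(-1)^d$ on an open $d$-cell. If all nonempty fibres of a
semialgebraic map have $\chi=0$, so does its source \cite[Ch.~4]{vdd}.
A closed simplex has $\chi=1$ and a closed half-line has $\chi=0$.

\item[(iii)] Poincar\'e duality identifies $H^k(\sfM,\scL)$ with the
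Borel--Moore homology $H^{BM}_{2\ell-k}(\sfM,\scL)$. Suppose a manifold has a
finite filtration by closed subsets whose $k$-th difference is a
topological disjoint union of open cells of codimension $k$. Then its
Borel--Moore homology is computed by cellular chains, which assign a section
of $\scL$ to each oriented cell. The boundary map commutes with restriction
to open subsets. See \cite[Ch.~V]{bre}.

\item[(iv)] Let
$K=K_{\geq0}\supset K_{\geq1}\supset\dots\supset K_{\geq\ell+1}=0$ be cochain
complexes such that $K_{\geq q}/K_{\geq q+1}$ has cohomology only in degree
$q$. Then the groups $H^q(K_{\geq q}/K_{\geq q+1})$, with the connecting
maps $[c]\mapsto[\delta c]$, form a complex whose cohomology is
$H^\bullet(K)$. This is the spectral sequence of the filtration.
\end{itemize}

\subsection{Chamber classes and differential forms}

Orient $\scF^q_\bC$ by $(v_1,\dots,v_q,\ii v_1,\dots,\ii v_q)$.
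For $C\in\ch^q$, the set $C\cap\scF^q$ is a closed oriented submanifold of
$\sfM^q$. Intersection with it defines a class in $H^q(\sfM^q,\bZ)$, and
hence by (i) a class $\nu(C)\in H^q(\sfM,\bZ)$. These classes make up the
{\it chamber basis} of \cite{y2}. That they form a basis will be
reproved below.

Let $I=(H_1,\dots,H_q)$ be independent, with $q\geq1$. The forms
$\alpha_{H_j}$ are coordinates on $\scF^q$, so
\begin{equation}
\label{eq:height}
t_q=b_0+b_1\alpha_{H_1}+\dots+b_q\alpha_{H_q}\quad\mbox{on }\scF^q.
\end{equation}
We have $b_0\neq0$ because $H_1\cap\dots\cap H_q$ misses $\scF^{q-1}$.
The other $b_j$ are nonzero because any $q-1$ of the $a_{H_j}$ remain
independent on $\scF^{q-1}$. Hence exactly one chamber $O_I$ of $I$ misses
$\scF^{q-1}$, namely the one on which every $b_j\alpha_{H_j}$ has the sign
of $b_0$. For $C\in\ch$ put
$$
\theta_I(C)=
\begin{cases}
\sign\det\bigl(C_{H_j}\,a_{H_j}(v_k)\bigr)_{1\leq j,k\leq q}
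 &\mbox{if }C\subset O_I,\\
0&\mbox{otherwise.}
\end{cases}
$$
Put $\theta_I=0$ for dependent $I$, and $\theta_\emptyset=1$. Note that
$\theta_I$ vanishes on $\ch^k$ for $k<q$. The next formula is
\cite[Theorem 3.2]{y2}; we include its short proof.

\begin{lemma}
\label{lem:forms}
$\omega_I:=\omega_{H_1}\wedge\dots\wedge\omega_{H_q}
=\sum_{C\in\ch^q}\theta_I(C)\,\nu(C)$.
\end{lemma}

\begin{proof}
We may assume that $I$ is nonempty and independent, and that
$\alpha_{H_j}>0$ on $O_I$. The complement of $I$ in $\scF^q_\bC$ is
$(\bC^*)^q$, whose $q$-th homology is generated by the torus
$\{|\alpha_{H_j}|=1\mbox{ for all }j\}$. The torus meets $O_I\cap\scF^q$
once, with tangent space $\ii\scF^q$. Orient it there by
$(\ii v_1,\dots,\ii v_q)$. Then the intersection number is $1$, and the
integral of $\omega_I$ is $\varepsilon=\sign\det(a_{H_j}(v_k))$.
So $\omega_I$ is dual to $\varepsilon[O_I\cap\scF^q]$. On the open subset
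$\sfM^q$ this cycle breaks into the pieces $C\cap\scF^q$ with $C\in\ch^q$ and
$C\subset O_I$.
\end{proof}

\section{Euler characteristics of half-open chambers}
\label{sec:euler}

In this section we fix $C'\in\ch^{q+1}$ and choose the signs of the
$\alpha_H$ so that all are positive on $C'$. This does not affect $\omega_H$
or $\theta_I$.

\begin{definition}
For $C\in\ch$ put
$$
P(C,C')=\left\{x\in\scF^q\ \left|\
\begin{array}{ll}
\alpha_H(x)\leq0&\mbox{for }H\in S(C,C'),\\
\alpha_H(x)>0&\mbox{for }H\notin S(C,C')
\end{array}\right.\right\}.
$$
For a function $g:\ch\to\bC$ put
$\int g=\sum_{C\in\ch}\chi(P(C,C'))\,g(C)$.
\end{definition}

The sets $P(C,C')$ are disjoint. They cover $\scF^q$, and only chambers
meeting $\scF^q$ contribute. Indeed, the hyperplanes through a point
$x\in\scF^q$ form a central arrangement of rank at most $q$. By
Lemma \ref{lem:gen}, its chamber opposite to $C'$ meets $\scF^q$. Moving $x$
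slightly within $\scF^q$ into that chamber, we enter a chamber $C$ with
$x\in P(C,C')$.

Let $h_H(C)$ be $1$ if $H\in S(C,C')$ and $0$ otherwise. For
$J\subset\scA$ put $h_J=\prod_{H\in J}h_H$. Additivity of $\chi$ gives
\begin{equation}
\label{eq:Q}
\int h_J=\chi(Q_J),\qquad
Q_J=\{x\in\scF^q\mid\alpha_H(x)\leq0\mbox{ for }H\in J\}.
\end{equation}

\begin{lemma}[Mean value property]
\label{lem:mean}
Suppose that $g$ depends only on $\scB$ and that the $\scB$-chamber of $C'$
meets $\scF^q$. Then
$$
\int g=(-1)^q g(C').
$$
\end{lemma}

\begin{proof}
The function $g$ is a linear combination of the $h_J$ with $J\subset\scB$, so
it suffices to treat these. For $J=\emptyset$ we have $\chi(\scF^q)=(-1)^q$.
For $J\neq\emptyset$ we have $h_J(C')=0$. Choose $p\in\scF^q$ with
$\alpha_H(p)>0$ for all $H\in\scB$. Then $p\notin Q_J$, and a ray from $p$
meets $Q_J$ in a closed half-line or not at all. Radial projection from $p$
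and (ii) give $\chi(Q_J)=0$.
\end{proof}

\begin{lemma}
\label{lem:prod}
For $H\in\scA$ and a $q$-tuple $I=(H_1,\dots,H_q)$, let
$J=(H,H_1,\dots,H_q)$. Then
$$
\theta_J(C')=\sign(C')\int h_H\,\theta_I.
$$
\end{lemma}

\begin{proof}
We may assume that $I$ is independent. Put $s=\sign(C')$ and
$d=\sign\det(a_{H_j}(v_k))_{1\leq j,k\leq q}$. By definition, $\theta_I$ is
$d$ times a product of $q$ factors, the $j$-th being $1-h_{H_j}$ or
$-h_{H_j}$. So $h_H\theta_I$ is $(-1)^qd\,h_J$ plus a combination of
functions $h_{J'}$ with $1\leq|J'|\leq q$. These have integral zero by
Lemmas \ref{lem:gen} and \ref{lem:mean}. Therefore
$$
\int h_H\theta_I=(-1)^qd\int h_J.
$$
If the $J$-chamber of $C'$ meets $\scF^q$, this is zero by
Lemma \ref{lem:mean}, and $\theta_J(C')=0$ as well.

Otherwise $J$ is independent by Lemma \ref{lem:gen}, and $C'\subset O_J$.
By (\ref{eq:height}),
$$
s\,t_{q+1}=b_0+b\,\alpha_H+b_1\alpha_{H_1}+\dots+b_q\alpha_{H_q}
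\quad\mbox{on }\scF^{q+1}
$$
with all coefficients positive. Setting $t_{q+1}=0$ shows that $Q_J$ is a
closed simplex, so $\int h_J=1$. Taking linear parts shows that on
$\scF^{q+1}$
$$
\theta_J(C')=\sign\det(a_H,a_{H_1},\dots,a_{H_q})
=\sign\det(s\,t_{q+1},a_{H_1},\dots,a_{H_q})=(-1)^qsd.
$$
The two sides agree.
\end{proof}

\section{A cellular complex for the local system}
\label{sec:cell}

\subsection{The fan of imaginary parts}

The linear hyperplanes $\ker a_H$ divide $V$ into relatively open
{\it cones} $G$. Let $G_H\in\{0,\pm1\}$ be the sign of $a_H$ on $G$, and put
$\scA_G=\{H\mid G_H=0\}$. The span of $G$ is the common kernel of the $a_H$
with $H\in\scA_G$. If $\codim G=k$, it is complementary to $\scF^k$ by
Lemma \ref{lem:gen}. In particular,
\begin{equation}
\label{eq:avoid}
\mbox{a nonzero vector of $\scF^k$ lies in no cone of codimension $\geq k$.}
\end{equation}
Orient $G$ so that $\scF^k$ followed by $G$ gives the orientation of $V$.
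Let $Z^k$ be the complex vector space with basis the cones of codimension
$k$. Let $\delta:Z^k\to Z^{k+1}$ be the cellular boundary, with the outward
normal placed first.

For $z\in Z^k$, define $\iota_\pm(z)$ to be the sum of the coefficients in
$z$ of the cones which meet $\scF^k\pm v_{k+1}$. If $X$ is a flat of
codimension $k$, the fundamental cycle of $\vec X$ is the sum of the cones
open in $\vec X$. By (\ref{eq:avoid}), $\iota_\pm$ takes the value $1$ on it.

\begin{lemma}
\label{lem:stokes}
For $z\in Z^k$ with $k<\ell$, we have
$\iota_+(\delta z)=\iota_-(z)-\iota_+(z)$.
\end{lemma}

\begin{proof}
Let $z=G$ be a cone, with span $W$. Write $W\cap\scF^{k+1}=\bR y$ with
$t_{k+1}(y)=1$. Then $\iota_\pm(G)$ is $1$ if $\pm y\in G$, and $0$ otherwise.

The line $\Lambda=W\cap(\scF^{k+1}+v_{k+2})$ has direction $y$. By
(\ref{eq:avoid}), $a_H(y)\neq0$ for $H\notin\scA_G$, and $\Lambda$ avoids the
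cones of codimension greater than $k+1$. So $\Lambda\cap G$ is an open
interval, possibly empty, whose finite endpoints are exactly the points where
$\Lambda$ meets facets of $G$. It is unbounded in the direction $\pm y$ if
and only if $\pm y\in G$.

The vector $y$ followed by any facet gives the orientation of $G$. Hence a
finite upper endpoint contributes $1$ to $\iota_+(\delta G)$, and a finite
lower endpoint contributes $-1$. For a nonempty interval the total is
$(1-\iota_+(G))-(1-\iota_-(G))$. For an empty one all terms vanish.
\end{proof}

\subsection{Twisted chains}

Put $w_H=e^{\pi\ii\lambda_H}$ and $w_S=\prod_{H\in S}w_H$. Let $K^k$ be the
space of maps $c:\ch\to Z^k$, written $c(C)=\sum_Gc_G(C)\,G$, such that for
every cone $G$
\begin{equation}
\label{eq:K}
c_G(C)=f_G(C)\prod_{H:\ C_HG_H=-1}w_H,
\quad\mbox{where $f_G$ depends only on $\scA_G$.}
\end{equation}

\begin{proposition}
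\label{prop:model}
The rule $(\delta c)(C)=\delta(c(C))$ makes $K^\bullet$ a cochain complex,
and $H^k(K^\bullet)\cong H^k(\sfM,\scL_\lambda)$.
\end{proposition}

\begin{proof}
For $y\in G$, the point $x+\ii y$ lies in $\sfM$ exactly when $x$ lies on no
member of $\scA_G$. So $\sfM$ is partitioned into the convex cells $D+\ii G$,
where $D$ is a chamber of $\scA_G$. Orient them as $G\times D$. The cells of
codimension at least $k$ have closed union, so (iii) applies.

Realize $\scL_\lambda$ by the constant multiples of the branches of
$\prod\alpha_H^{\lambda_H}$. Using principal values, we have nonzero sections
$$
u_C=\prod_{H\in\scA}(C_H\alpha_H)^{\lambda_H},\qquad
u_{D,G}=\prod_{H\in\scA_G}(D_H\alpha_H)^{\lambda_H}
\prod_{H\notin\scA_G}(G_H\alpha_H)^{\lambda_H}
$$
on the open set $C+\ii V\subset\sfM$ and on the cell $D+\ii G$ respectively.
Let $C\subset D$. On $C+\ii G$ the factors of these two products agree unless
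$C_HG_H=-1$. In that case $G_H\alpha_H$ lies in the upper half-plane, and its
argument exceeds that of $C_H\alpha_H$ by $\pi$. Thus
$u_{D,G}=u_C\prod_{C_HG_H=-1}w_H$.

It follows that the chain $\sum f_G(D)\,u_{D,G}\,[D+\ii G]$ restricts on
$C+\ii V$ to $u_C\,[c(C)\times C]$, with $c$ given by (\ref{eq:K}). This
identifies the cellular chains of codimension $k$ with $K^k$. Since
restriction commutes with the boundary, the boundary becomes $\delta$.
\end{proof}

\subsection{Filtration by chambers}

Let $C\in\ch^q$ with $q\geq1$. On the closure of $C\cap\scF^q$, the minimum
of $\sign(C)t_q$ is attained along a face, whose affine span is
$X\cap\scF^q$ for a flat $X$. If $\codim X<q$, genericity makes $t_q$
nonconstant on this span. So the minimum is attained at a single point
$x_C=X_C\cap\scF^q$, where $X_C$ is a flat of codimension $q$. By genericity
again, the minimum is positive, and every hyperplane of $\scA$ through $x_C$
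contains $X_C$. For $q=0$ put $x_C=0$ and $X_C=V$.

Order the chambers first by $q$ and then by $|t_q(x_C)|$, breaking ties
arbitrarily.

\begin{lemma}
\label{lem:first}
Let $D$ be the $\scA_G$-chamber of $C$. Then $C$ is the first chamber
contained in $D$ if and only if $G\subset\vec X_C$.
\end{lemma}

\begin{proof}
Let $C\in\ch^q$. The case $q=0$ is trivial. Suppose $G\subset\vec X_C$. Then
all hyperplanes through $x_C$ belong to $\scA_G$, so $C$ and $D$ coincide
near $x_C$. By convexity, $x_C$ is the unique minimum point of $\sign(C)t_q$
on the closure of $D\cap\scF^q$. Hence $D$ misses $\scF^{q-1}$. Any other
chamber $C_1\subset D$ either misses $\scF^q$, or lies in $\ch^q$ and has
$x_{C_1}\neq x_C$. In both cases it comes after $C$.

For the converse, it now suffices to find some chamber $C_1\subset D$ with
$G\subset\vec X_{C_1}$. Regard $D$ as a chamber of $\scA_G$, and form $x_D$
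and $X_D$. Then $G\subset\vec X_D$. Every hyperplane of $\scA$ through $x_D$
contains $X_D$, and so belongs to $\scA_G$. Thus $D$ coincides near $x_D$
with a chamber $C_1$ of $\scA$, and $X_{C_1}=X_D$.
\end{proof}

Let $K_{\geq q}$ be the subcomplex of those $c$ which vanish on $\ch^k$ for
all $k<q$. For $c\in K^q_{\geq q}$ put
$$
\Phi(c)=\sum_{C\in\ch^q}\iota_+(c(C))\,[C]\in\bC[\ch^q].
$$

\begin{proposition}
\label{prop:graded}
The complex $K_{\geq q}/K_{\geq q+1}$ has cohomology only in degree $q$, and
$\Phi$ maps this cohomology isomorphically onto $\bC[\ch^q]$.
\end{proposition}

\begin{proof}
For $C\in\ch^q$, let $K_{\geq C}$ consist of the $c$ which vanish on all
chambers before $C$, and let $K_{>C}$ consist of those which also vanish at
$C$. Evaluation at $C$ embeds $K_{\geq C}/K_{>C}$ in $Z^\bullet$.

By (\ref{eq:K}), the function $c_G$ can be chosen freely at one chamber
inside each chamber $D$ of $\scA_G$, and it vanishes either everywhere or
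nowhere in $D$. So the image is spanned by the cones $G$ for which $C$ is
first in its $\scA_G$-chamber. By Lemma \ref{lem:first}, the image is the
cellular complex of the vector space $\vec X_C$. It is zero in degrees below
$q$. Its cohomology is spanned by the fundamental cycle in degree $q$, on
which $\iota_+=1$.

Consequently $\Phi$ is a chain map from $K_{\geq q}/K_{\geq q+1}$ to
$\bC[\ch^q]$, placed in degree $q$. It respects the filtrations given by the
order of chambers, and it is a quasi-isomorphism on each graded piece. Hence
it is a quasi-isomorphism.
\end{proof}

\section{Integration of the Aomoto complex}
\label{sec:main}

\subsection{Main result}

For $C\in\ch^q$ and $C'\in\ch^{q+1}$, define
$$
N_{C,C'}=\sign(C')\,\chi(P(C,C'))\in\bZ,\qquad
\lambda_{S(C,C')}=\sum_{H\in S(C,C')}\lambda_H.
$$

\begin{theorem}
\label{thm:main}
The classes $\nu(C)$, $C\in\ch^q$, form a basis of $H^q(\sfM,\bZ)$, and the
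following hold for all weights $\lambda$.
\begin{itemize}
\item[{\normalfont(a)}] For $C\in\ch^q$,
$$
\omega_\lambda\wedge\nu(C)=
\sum_{C'\in\ch^{q+1}}N_{C,C'}\,\lambda_{S(C,C')}\,\nu(C').
$$
\item[{\normalfont(b)}] The maps
$\wt\nabla_\lambda:\bC[\ch^q]\to\bC[\ch^{q+1}]$ given by
$$
\wt\nabla_\lambda[C]=-\sum_{C'\in\ch^{q+1}}2N_{C,C'}
\sinh\bigl(\pi\ii\,\lambda_{S(C,C')}\bigr)[C']
$$
form a cochain complex, and
$H^q(\bC[\ch^\bullet],\wt\nabla_\lambda)\cong H^q(\sfM,\scL_\lambda)$ for
all $q$.
\end{itemize}
\end{theorem}

\subsection{Proof}

The following consequence of the mean value property produces the two
exponentials.

\begin{lemma}
\label{lem:transport}
Let $c\in K^q$, $C'\in\ch^{q+1}$ and $\eta=\pm1$. Put $e=\eta\sign(C')$. Then
$$
\iota_\eta(c(C'))=(-1)^q\sum_{C\in\ch}\chi(P(C,C'))\,
w_{S(C,C')}^{-e}\,\iota_\eta(c(C)).
$$
\end{lemma}

\begin{proof}
Make all $\alpha_H$ positive on $C'$, as in \S\ref{sec:euler}. This does not
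affect (\ref{eq:K}). Let $G$ be a cone of codimension $q$ containing a point
$y\in\scF^q+\eta v_{q+1}$, and put
$$
g(C)=w_{S(C,C')}^{-e}\,c_G(C),\qquad \scB=\{H\mid G_H\neq e\}\supset\scA_G.
$$
By (\ref{eq:K}), a hyperplane $H\notin\scB$ contributes to $g$ the factor
$w_H^{-h_H}w_H^{h_H}$ if $e=1$, and the factor $w_H^{h_H}w_H^{1-h_H}$ if
$e=-1$. Both are constant, so $g$ depends only on $\scB$.

Take $p\in C'\cap\scF^{q+1}$. The point $p-|t_{q+1}(p)|\,e\,y$ lies in
$\scF^q$. It also lies in the $\scB$-chamber of $C'$, because
$e\,a_H(y)\leq0$ for $H\in\scB$. Lemma \ref{lem:mean} therefore gives
$c_G(C')=g(C')=(-1)^q\int g$. Now sum over all such $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (b). By Propositions \ref{prop:model} and \ref{prop:graded}
and fact (iv), $H^\bullet(\sfM,\scL_\lambda)$ is the cohomology of a complex
with terms $\bC[\ch^q]$. Its differential sends $\Phi(c)$ to
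$\Phi(\delta c)$, for $c\in K^q_{\geq q}$ with $\delta c\in K_{\geq q+1}$.

Take such a $c$, with $q<\ell$. For $C\in\ch^q$ we have $\delta c(C)=0$, so
by Lemma \ref{lem:stokes} the numbers $\iota_+(c(C))$ and $\iota_-(c(C))$
have a common value $\phi(C)$. Only chambers in $\ch^q$ contribute to the sum
in Lemma \ref{lem:transport}, since $c(C)=0$ for earlier chambers and
$P(C,C')=\emptyset$ for later ones. So for $C'\in\ch^{q+1}$,
Lemmas \ref{lem:stokes} and \ref{lem:transport} give
\begin{align*}
\iota_+(\delta c(C'))&=\iota_-(c(C'))-\iota_+(c(C'))\\
&=(-1)^q\sum_{C\in\ch^q}N_{C,C'}
\bigl(w_{S(C,C')}-w_{S(C,C')}^{-1}\bigr)\phi(C).
\end{align*}
Since $w_S-w_S^{-1}=2\sinh(\pi\ii\lambda_S)$, the differential in degree $q$
is $(-1)^{q+1}\wt\nabla_\lambda$. The sign changes neither kernels nor
images, and (b) follows.

Taking $\lambda=0$ in (b) shows that $H^q(\sfM,\bZ)$ has rank $|\ch^q|$.
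The classes $\nu(C)$ generate this group by (i) and Lemma \ref{lem:forms}.
Hence they form a basis.

Finally, Lemma \ref{lem:prod} says that for $C'\in\ch^{q+1}$
$$
\theta_{(H,I)}(C')=\sum_{C\in\ch^q:\ H\in S(C,C')}N_{C,C'}\,\theta_I(C).
$$
By Lemma \ref{lem:forms}, the linear map
$\nu(C)\mapsto\sum_{C':\,H\in S(C,C')}N_{C,C'}\,\nu(C')$ therefore sends each
$\omega_I$ to $\omega_H\wedge\omega_I$. The $\omega_I$ span, so this map is
multiplication by $\omega_H$. Multiplying by $\lambda_H$ and summing over $H$
gives (a).
\end{proof}

\begin{example}
In the arrangement of four lines in \cite[\S3]{y2}, the line $\scF^1$
crosses $H_1,\dots,H_4$ in this order and passes through the chambers
$B_1,A,B_2,B_3,B_4$, with $\scF^0\in A$. The chamber $C_2\in\ch^2$ has
$\sign(C_2)=1$ and $S(A,C_2)=\{H_1,H_3\}$. The sets $P(B_j,C_2)$ are, in
order, an open half-line, a closed interval, an open interval and a closed
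half-line. So the coefficients of $\nu(C_2)$ in
$\omega_\lambda\wedge\nu(B_j)$ are
$$
-\lambda_3,\qquad\lambda_1+\lambda_2+\lambda_3,\qquad
-(\lambda_1+\lambda_2),\qquad0,
$$
in agreement with the table given there.
\end{example}

\begin{remark}
As $S(C,C')$ is nonempty, formula (a) determines $N_{C,C'}$. So our integers
are those of \cite{y2}, and the degree of \cite{y1} equals $\chi(P(C,C'))$ up
to sign. It can thus be computed as $\sum(-1)^{\dim\sigma}$, where $\sigma$
runs over the nonempty faces of the closure of $C\cap\scF^q$, including the
polyhedron itself, which lie on no hyperplane outside $S(C,C')$.
\end{remark}

\end{document}
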